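\documentclass[10pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[A short proof of the pressure gap]{A short proof of the pressure gap for group extensions of countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dougall (\textit{Discrete group extensions of countable Markov shifts and pressure gap}, 2021) showed that Gurevi\v{c} pressure drops in a transitive, non-amenable extension of a strongly positively recurrent Markov shift, and gave a uniform version for families of quotient groups. We derive both results from one renewal inequality for words, summed first with scalar weights and then in a permutation representation. The proof needs no transfer operator, conformal measure or ergodic theorem. For an infinite alphabet, the visibility hypothesis in the uniform version has to restrict the end letters of the words involved. We close with an example showing that the statement is false without this restriction.
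\end{abstract}

\maketitle

\section{Introduction}

The theorems of Kesten \cite{Kesten} and Day \cite{Day} say that a random walk which generates a non-amenable group returns to its starting point with exponentially small probability. When the steps are produced by a Markov shift with a H\"older potential, the corresponding statement is a gap between two pressures; see \cite{Stadlbauer}, \cite{Jaerisch}, \cite{CDS}, \cite{Dougall19}, and \cite{Sharp} for recent work on the amenable side. This note gives an elementary proof of the gap in the generality considered by Dougall \cite{Dougall}.

Throughout, $\sigma:\Sigma^+\to\Sigma^+$ is a mixing one-sided Markov shift on a countable alphabet $\cW_1$. The cylinder of an admissible word $w$ is $[w]$, and the length of $w$ is $|w|$. We fix $R:\Sigma^+\to(0,\infty)$ with $\log R$ locally H\"older continuous and put $R_n=\prod_{i=0}^{n-1}R\circ\sigma^i$. Given a letter $A$, the Gurevi\v{c} pressure is
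\[
P(\log R,\sigma)=\limsup_{n\to\infty}\frac1n\log Z_n,
\qquad
Z_n=\sum_{x\in[A]:\ \sigma^nx=x}R_n(x).
\]
Our standing assumptions are that $P(\log R,\sigma)=0$ and that $R$ is strongly positively recurrent, a condition of Sarig \cite{Sarig} which is recalled in Section \ref{sec:cms}.

Take a countable group $G$, with identity $e$, and a map $\psi:\cW_1\to G$. Extend $\psi$ to words by $\psi(w_1\cdots w_n)=\psi(w_1)\cdots\psi(w_n)$. The skew product $T_\psi(x,g)=(\sigma x,\psi(x_0)^{-1}g)$ on $\Sigma^+\times G$ has pressure
\[
P(\log R,T_\psi)=\limsup_{n\to\infty}\frac1n\log
\sum_{\substack{x\in[A]:\ \sigma^nx=x\\ \psi(x_0\cdots x_{n-1})=e}}R_n(x).
\]
For a transitive system the choice of $A$ is immaterial, because a fixed prefix and suffix turn closed paths at one state into closed paths at another.

\begin{theorem}[{\cite[Theorem 1.1]{Dougall}}]\label{thm:one}
If $G$ is non-amenable and $T_\psi$ is transitive, then $P(\log R,T_\psi)<0$.
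\end{theorem}

Stadlbauer \cite{Stadlbauer} had proved this for shifts with big images and preimages (BIP). These are the shifts with a finite set of letters that contains a predecessor and a successor of every letter. His argument runs Day's convexity estimate through the transfer operator of $T_\psi$. Dougall's argument, which follows \cite{CDST}, constructs a twisted measure, proves tightness and absolute continuity, and then applies the ergodic theorem.

The second theorem treats many quotients of $G$ at once. For $H\unlhd G$, let $\psi_H$ be the map $\psi$ taken modulo $H$, and let $\lambda_H$ be the permutation representation of $G$ on $\ell^2(G/H)$. For a unitary representation $\rho$, the notation $\mathbf 1\nprec\rho$ means that $\rho$ has no almost invariant vectors: there are a finite set $S\subset G$ and $\eta>0$ such that every unit vector $\xi$ has $\|\rho(s)\xi-\xi\|>\eta$ for some $s\in S$. By the \emph{visibility hypothesis} we mean the following.
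\begin{itemize}
\item[(V)] There are finite sets $K\subset G$ and $E\subset\cW_1$ such that each $g\in G$ lies in $K\psi(w)K$ for some admissible word $w$ whose first and last letters belong to $E$.
\end{itemize}

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Dougall}}]\label{thm:two}
Suppose that \textup{(V)} holds, and that $\cF$ is a family of normal subgroups $H$ of $G$ for which $T_{\psi_H}$ is transitive. If $\mathbf 1\nprec\bigoplus_{H\in\cF}\lambda_H$, then
\[
\sup_{H\in\cF}P(\log R,T_{\psi_H})<0.
\]
\end{theorem}

For finite alphabets, uniform gaps of this kind were obtained with twisted transfer operators by Coulon--Dal'Bo--Sambusetti \cite{CDS} and Dougall \cite{Dougall19}.

The set $E$ does not appear in the printed hypothesis of \cite{Dougall}. This makes no difference for a finite alphabet, or under BIP (add a letter at each end of $w$ and enlarge $K$). The proof in \cite{Dougall} applies visibility to words with fixed end letters, so (V) is what is used there. The restriction cannot be removed: \emph{without $E$, Theorem \ref{thm:two} is false}, as we show in Section \ref{sec:context}. Theorem \ref{thm:one} is not affected.

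Here is the idea of the proof. Non-amenability provides a probability $q$ on loops at $A$ which acts on $\ell^2$ with very small norm. Inside an arbitrary loop we mark subloops at random, at rates chosen so that a marked subloop has distribution $q$. Cutting at the first mark gives, up to bounded factors, a renewal equation
\[
\mathcal G\approx U+U\Theta\,\mathcal G .
\]
Here $\mathcal G$ is the series of all loops, $U$ is the series of unmarked loops, and $\Theta$ is a multiple of $q$. If we ignore the group, this equation and $P(\log R,\sigma)=0$ bound the total mass of $U\Theta$ independently of $q$. Hence $U\Theta$ has norm less than $1$ on $\ell^2$, and the same equation now bounds $\mathcal G$ as an operator.

Several ingredients are borrowed. Dividing $q$ by the weights of the words, and producing $q$ from visibility, come from \cite[Section 4]{Dougall}. The convexity estimate in Lemma \ref{lem:q} is Day's. Cutting at the first occurrence of a pattern is classical in the enumeration of words \cite{GO}. Splitting off a small, well-behaved part of a process at random times is familiar from Markov chains \cite{Nummelin} and random walks \cite{Gouezel}. Our contribution is the comparison of the two sums, which takes the place of the operator theory and measure theory in the earlier proofs.

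Section \ref{sec:cms} expresses the standing assumptions in terms of loops, and Section \ref{sec:series} constructs $q$. Section \ref{sec:proof} proves the renewal inequality and the two theorems. Section \ref{sec:context} returns to the visibility hypothesis.

\section{Loops and strong positive recurrence}\label{sec:cms}

\subsection{First returns}
Let $Z_n^*$ be the part of $Z_n$ coming from points with $x_i\neq A$ for $0<i<n$. We use strong positive recurrence only in the standard form
\begin{equation}\label{eq:spr}
\limsup_{n\to\infty}\frac1n\log Z_n^*<0\quad\text{for some letter }A,
\end{equation}
and we fix such an $A$ from now on.

Sarig's definition gives \eqref{eq:spr} as follows. Let $P_A(p)$ be the pressure of the potential induced by $\log R+p$ on returns to $A$; it increases with $p$. The definition asks that the discriminant at some letter $A$ be positive, that is, $0<P_A(p)<\infty$ for some $p$. By \cite[Theorem 2 and Proposition 3]{Sarig}, we then have $P_A(-P(\log R,\sigma))=0$, while $P_A(p)<\infty$ forces $p\le-\limsup\frac1n\log Z_n^*$. The first fact shows that $p>0$, and the second gives \eqref{eq:spr}.

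\subsection{The weight of a loop}
A \emph{loop} is either the empty word or a word $w$ beginning with $A$ such that $wA$ is admissible. Loops form a monoid $\cL$ under concatenation, and $\psi:\cL\to G$ is a homomorphism. Let $\cI$ be the set of loops containing $A$ exactly once. Cutting before each $A$ writes any loop uniquely as a product of elements of $\cI$, so $\cL=\bigsqcup_{n\ge0}\cI^n$. Loops of length $n\geq1$ correspond to the points in the sum $Z_n$ by $w\mapsto www\cdots$.

Let $\operatorname{var}_n$ be the largest oscillation of $\log R$ on a cylinder of length $n$. Local H\"older continuity says that $\operatorname{var}_n$, $n\ge2$, is finite and decays exponentially. Thus $C=\exp\sum_{n\ge2}\operatorname{var}_n$ is finite, and
\begin{equation}\label{eq:dist}
R_{|w|}(x)\le C\,R_{|w|}(y)\qquad(w\in\cL,\ x,y\in[wA]).
\end{equation}
For $t>0$ define
\[
r(w)=\sup_{x\in[wA]}R_{|w|}(x),\qquad r_t(w)=t^{|w|}r(w),
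\]
the empty word having weight $1$.

\begin{lemma}\label{lem:weights}
The weights have the following properties.
\begin{itemize}
\item[(a)] $C^{-1}r_t(v)r_t(w)\le r_t(vw)\le r_t(v)r_t(w)$ for all $v,w\in\cL$ and $t>0$.
\item[(b)] $\sum_{w\in\cL}r_t(w)<\infty$ for all $t<1$.
\item[(c)] $\sum_{w\in\cI}r_{t_0}(w)<\infty$ for some $t_0>1$.
\end{itemize}
\end{lemma}

\begin{proof}
The points of $[vwA]$ are the $vy$ with $y\in[wA]$, and $R_{|vw|}(vy)=R_{|v|}(vy)R_{|w|}(y)$. Since $vy\in[vA]$, the first factor lies between $C^{-1}r(v)$ and $r(v)$. Taking the supremum over $y$ gives (a).

By \eqref{eq:dist}, the loops of length $n$ have total $r$-weight between $Z_n$ and $CZ_n$, and those in $\cI$ have total $r$-weight at most $CZ_n^*$. No $Z_n$ is infinite, since by (a) every $Z_{jn}$ would then be infinite. So (b) follows from $P(\log R,\sigma)=0$, and (c) from \eqref{eq:spr}.
\end{proof}

\section{Loop series, operator norms, visibility}\label{sec:series}

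In this section and the next we assume the hypotheses of Theorem \ref{thm:two} and write $\rho=\bigoplus_{H\in\cF}\lambda_H$. For $f,f':\cL\to[0,\infty)$ put
\[
\|f\|_1=\sum_{w\in\cL}f(w),\qquad (f*f')(w)=\sum_{v,z\in\cL:\ w=vz}f(v)f'(z).
\]
When $\|f\|_1<\infty$, define
\[
\rho(f)=\sum_{w\in\cL}f(w)\rho(\psi(w)),\qquad \|f\|_\rho=\|\rho(f)\|.
\]
Then $\rho(f*f')=\rho(f)\rho(f')$. Moreover $\rho(f)$ has non-negative entries in the basis given by the cosets, and the norm of such a matrix increases with its entries. Hence $\|\cdot\|_\rho$ is subadditive, submultiplicative and monotone. Looking at the diagonal entry of the coset $H$, we also have
\begin{equation}\label{eq:diag}
\sum_{w:\ \psi(w)\in H}f(w)\le\|f\|_\rho\le\|f\|_1\qquad(H\in\cF).
\end{equation}

\begin{lemma}\label{lem:q}
For each $\delta>0$ there is a probability $q$, supported on finitely many non-empty loops, with $\|q\|_\rho\le\delta$.
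\end{lemma}

\begin{proof}
Take $S$ and $\eta$ from the definition of $\mathbf 1\nprec\rho$, with $e\in S$, and let $M$ be the average of $\rho(s)$ over $s\in S$. By the parallelogram law, each unit vector $\xi$ has $\|\xi+\rho(s)\xi\|\le\sqrt{4-\eta^2}$ for some $s\in S\setminus\{e\}$. Therefore
\[
\|M\|\le1-\frac{2-\sqrt{4-\eta^2}}{\#S}<1.
\]
Write $M^n=\sum_gp_n(g)\rho(g)$, where $p_n$ is a finitely supported probability on $G$.

For each letter of $E$, fix a path from $A$ to that letter and a path back to $A$. These finitely many paths complete the words in (V) to non-empty loops. So there are a finite set $F\subset G$ and, for each $g\in G$, a non-empty loop $b_g$ with $\psi(b_g)\in FgF$. Let $q$ be the image of $p_n$ under $g\mapsto b_g$. Entry by entry,
\[
\rho(q)\le\sum_{k,k'\in F}\rho(k)M^n\rho(k').
\]
Thus $\|q\|_\rho\le(\#F)^2\|M\|^n$, which is at most $\delta$ for large $n$.
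\end{proof}

\section{Marked loops and the proof of Theorems \ref{thm:one} and \ref{thm:two}}\label{sec:proof}

Fix $q$ as in Lemma \ref{lem:q} with $\|q\|_\rho\le1/(8C^2)$. Let $Q$ be its support, and let $\ell$ be the greatest length of a loop in $Q$. Choose $\epsilon>0$ so small that the function
\[
\theta=\epsilon\,q/r\qquad\text{satisfies}\qquad\theta\le\frac1{2\ell\,\#Q}.
\]
An \emph{occurrence} in a loop $w$ is a factorization $w=vbz$ with $v,z\in\cL$ and $b\in Q$. We say that it \emph{ends} at $|vb|$. Set
\[
u(w)=\prod_{w=vbz}(1-\theta(b)),
\]
the product being over all occurrences in $w$. If each occurrence is marked independently with probability $\theta(b)$, then $u(w)$ is the probability that $w$ has no mark. The occurrences in $w$ and in $w'$ give distinct occurrences in $ww'$, so
\begin{equation}\label{eq:usub}
u(ww')\le u(w)u(w').
\end{equation}

\begin{lemma}[Renewal inequality]\label{lem:renewal}
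For every loop $w$,
\[
1-u(w)\le\sum_{w=vbz}u(v)\theta(b)\le2 .
\]
\end{lemma}

\begin{proof}
List the occurrences $w=v_jb_jz_j$ in the order in which they end, breaking ties arbitrarily. Telescoping gives
\[
1-u(w)=\sum_j\pi_j\,\theta(b_j),\qquad \pi_j=\prod_{i<j}(1-\theta(b_i)).
\]
The occurrences which end at or before $|v_j|$ are exactly the occurrences in $v_j$. They all precede the $j$th, since $b_j$ is non-empty, and they contribute the factor $u(v_j)$ to $\pi_j$. Any other occurrence preceding the $j$th ends at one of the $|b_j|\le\ell$ positions covered by $b_j$. There are at most $\ell\,\#Q$ of these, so together they contribute a factor between $1-\ell\,\#Q\max\theta\ge\frac12$ and $1$. Hence $\pi_j\le u(v_j)\le2\pi_j$. Multiply by $\theta(b_j)$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
\emph{Step 1: the scalar sum.} Let $t<1$. Multiply the upper bound of Lemma \ref{lem:renewal} by $r_t(w)$, use $r_t(vbz)\ge C^{-2}r_t(v)r_t(b)r_t(z)$, and sum over $w$. This gives
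\[
C^{-2}\,\|ur_t\|_1\,\|\theta r_t\|_1\,\|r_t\|_1\le2\|r_t\|_1 .
\]
By Lemma \ref{lem:weights}(b) we may cancel $\|r_t\|_1$. Letting $t\uparrow1$ and noting that $\|\theta r\|_1=\epsilon$, we obtain
\begin{equation}\label{eq:mass}
\epsilon\,\|ur\|_1\le2C^2 .
\end{equation}

\emph{Step 2: passing to $t>1$.} Put $a_n(t)=\sum_{w\in\cI^n}u(w)r_t(w)$, so that $\|ur_t\|_1=\sum_{n\ge0}a_n(t)$. By \eqref{eq:usub} and Lemma \ref{lem:weights}(a) we have $a_{m+n}\le a_ma_n$. By Lemma \ref{lem:weights}(c), each $a_n$ is therefore finite and continuous on $[1,t_0]$. The series $\sum_na_n(1)$ converges by \eqref{eq:mass}, so $a_k(1)<1$ for some $k\ge1$. Then $a_k(t_1)<1$ for some $t_1>1$, and
\[
\|ur_{t_1}\|_1\le\frac{a_0(t_1)+\dots+a_{k-1}(t_1)}{1-a_k(t_1)}<\infty .
\]
By dominated convergence, $t^\ell\|ur_t\|_1\to\|ur\|_1$ as $t\downarrow1$. Fix $t>1$ with $t^\ell\|ur_t\|_1\le2\|ur\|_1$. Since $\theta r_t\le\epsilon t^\ell q$, the bound \eqref{eq:mass} gives
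\begin{equation}\label{eq:half}
\|ur_t\|_1\,\|\theta r_t\|_\rho\le2\epsilon\,\|ur\|_1\,\|q\|_\rho\le4C^2\|q\|_\rho\le\tfrac12 .
\end{equation}

\emph{Step 3: the operator sum.} Let $f_N$ equal $r_t$ on loops of length at most $N$, and $0$ on longer loops. It is summable by Lemma \ref{lem:weights}(b). Multiply the lower bound of Lemma \ref{lem:renewal} by $f_N(w)$ and use $r_t(vbz)\le r_t(v)r_t(b)r_t(z)$. Since $|z|\le|w|$, we get the pointwise inequality
\[
f_N\le ur_t+(ur_t)*(\theta r_t)*f_N .
\]
Taking norms and using \eqref{eq:half},
\[
\|f_N\|_\rho\le\|ur_t\|_1+\tfrac12\|f_N\|_\rho ,
\]
and so $\|f_N\|_\rho\le2\|ur_t\|_1$ for every $N$. By \eqref{eq:diag}, for all $H\in\cF$ and $n\ge1$,
\[
\sum_{\substack{x\in[A]:\ \sigma^nx=x\\ \psi(x_0\cdots x_{n-1})\in H}}R_n(x)
\ \le\sum_{\substack{w\in\cL:\ |w|=n\\ \psi(w)\in H}}r(w)
\ \le\ 2\|ur_t\|_1\,t^{-n}.
\]
Hence $P(\log R,T_{\psi_H})\le-\log t<0$, and $t$ does not depend on $H$.
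\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $g\in G$. By transitivity some orbit goes from $[A]\times\{e\}$ to $[A]\times\{g^{-1}\}$, so there is a loop $w$ with $\psi(w)=g$. As $g=\psi(wA)\psi(A)^{-1}$, hypothesis (V) holds with $E=\{A\}$ and $K=\{e,\psi(A)^{-1}\}$. A group is amenable exactly when its regular representation has almost invariant vectors \cite[Theorem G.3.2]{BHV}. So Theorem \ref{thm:two} applies to the family consisting of the trivial subgroup.
\end{proof}

\section{Further context for the visibility hypothesis}\label{sec:context}

\subsection{The end letters must be restricted}
We give an example which satisfies every hypothesis of Theorem \ref{thm:two}, except that the words in (V) have unrestricted end letters, and for which the conclusion fails.

Let $G$ be the free group on $a,b,c_1,c_2,\dots$, and let $\Gamma=\langle c_1,c_2,\dots\rangle$. For $m\ge1$, let $H_m$ be the kernel of the homomorphism $G\to\langle a,b\rangle$ which fixes $a$ and $b$, sends $c_m$ to $a$ and $c_{m+1}$ to $b$, and sends every other $c_j$ to $e$. The restriction of $\bigoplus_m\lambda_{H_m}$ to the free group $\langle a,b\rangle$ is a multiple of its regular representation. Hence $\mathbf 1\nprec\bigoplus_m\lambda_{H_m}$.

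Enumerate $G\times\Gamma$ as $(g_i,h_i)_{i\ge1}$. Take letters $A$, $B_i$, $D_i$ $(i\ge1)$, with allowed transitions $AA$, $AB_i$, $B_iD_i$ and $D_iA$. This shift is mixing. Let $R$ and $\psi$ depend on the first letter as follows:
\[
\begin{array}{c|ccc}
 & A & B_i & D_i\\ \hline
R & 1/2 & 2^{-i} & 1\\
\psi & e & g_i & g_i^{-1}h_i
\end{array}
\]
The set $\cI$ consists of $A$ and the loops $AB_iD_i$, and $\sum_nZ_n^*t^n=(t+t^3)/2$. So $P(\log R,\sigma)=0$, and $R$ is strongly positively recurrent.

Every element of $G$ is the value of $\psi$ on some one-letter word $B_i$, so unrestricted visibility holds with $K=\{e\}$. Since $\psi(AB_iD_i)=h_i$, we have $\psi(\cL)=\Gamma$. This group maps onto each $G/H_m$, so each $T_{\psi_{H_m}}$ is transitive.

Each $h_i$ involves only finitely many of the $c_j$, and so lies in $H_m$ for all large $m$. Thus $\kappa_m=\sum_{i:\,h_i\in H_m}2^{-i}$ tends to $1$. Counting only products of $A$ and of those $AB_iD_i$ with $h_i\in H_m$, we find
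\[
\sum_{w\in\cL:\ \psi(w)\in H_m}r_t(w)\ \ge\ \sum_{n\ge0}\Bigl(\frac{t+\kappa_mt^3}{2}\Bigr)^n .
\]
For any $t>1$ the right side diverges once $m$ is large, and then $P(\log R,T_{\psi_{H_m}})\ge-\log t$. Therefore $\sup_mP(\log R,T_{\psi_{H_m}})=0$.

\subsection{A version without visibility}
The example works because the loops see only the subgroup $\Gamma$. In general, let $\Gamma$ be the subgroup generated by $\psi(\cL)$. Then the conclusion of Theorem \ref{thm:two} holds, without (V), whenever the restriction of $\rho=\bigoplus_{H\in\cF}\lambda_H$ to $\Gamma$ has no almost invariant vectors.

Indeed, (V) was used only in Lemma \ref{lem:q}. The quantity $\|\rho(g)\xi-\xi\|$ is subadditive in $g$ and unchanged by inversion. So, after reducing $\eta$, we may take $S$ inside the monoid $\psi(\cL)$, which generates $\Gamma$. Then $p_n$ is supported on $\psi(\cL)$. For each $g$ in its support, let $b_g$ be a loop with $\psi$-value $g$, followed by one fixed non-empty loop $b$. The image $q$ of $p_n$ has $\rho(q)=M^n\rho(\psi(b))$, so $\|q\|_\rho\le\|M\|^n$. Section \ref{sec:proof} now applies unchanged.

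\end{document}
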